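\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{\large\textbf{DELTA--WYE EXCHANGES OF ALGEBRAIC MATROIDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in every positive characteristic, the class of algebraic matroids
is closed under neither the $\Delta$--$Y$ exchange nor the $Y$--$\Delta$
exchange. In particular, the generalized parallel connection of an algebraic
matroid with $M(K_4)$ along a triangle need not be algebraic. In our examples, a
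single exchange produces a matroid for which no positive multiple of the rank
function is given by transcendence degrees over any field.

We also determine, under a mild hypothesis on the triangle, when a
$\Delta$--$Y$ exchange is algebraic. This happens exactly when the original
matroid has a realization in which the triangle is the graph of an algebraic
group law.
\end{abstract}

\section{Introduction}

A finite set of elements in an extension of a field $k$ defines a matroid, whose
rank function is the transcendence degree over $k$. The matroids arising in this
way are called algebraic over $k$. In characteristic~$0$ they are the same as the
matroids which are linear over some field of characteristic~$0$, but in positive
characteristic they form a larger class~\cite[Sec.~6.7]{Oxley}. A basic problem
is to decide which of the operations that preserve linear matroids also preserve
algebraic ones. Minors and direct sums do. The long-standing case of duality was
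recently answered in the negative by Larson and Le~\cite{LarsonLe}, and Grund
gave examples in every positive characteristic~\cite{Grund}.

Another such operation is the $\Delta$--$Y$ exchange. For a graph, it replaces
the edges of a triangle by three edges at a new vertex. For a matroid $M$ with a
coindependent triangle $T$, the matroid $\Delta_T(M)$ is obtained by gluing
$M(K_4)$ to $M$ along $T$, using Brylawski's generalized parallel
connection~\cite{Brylawski}, and then deleting $T$. The inverse operation, the
$Y$--$\Delta$ exchange, replaces an independent triad $Y$ of $M$ by a triangle,
and its result is denoted $\nabla_Y(M)$. Both exchanges preserve linear
representability over any given field, and they are standard tools in the study
of excluded minors~\cite{AkkariOxley,OSV}. To our knowledge, it was not known
whether either of them preserves algebraic matroids. We show that neither does.

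The failure persists if elements may be realized by tuples. For $d\geq1$, a
\emph{$d$-fold realization} of $M$ over $k$ assigns to each element $e$ a finite
tuple $\phi(e)$ in an extension of $k$, in such a way that $k(\phi(F))$ has
transcendence degree $d\cdot r_M(F)$ for every set $F$ of elements. A matroid
with such a realization for some $d$ is called \emph{folded-algebraic}
(see~\cite{Khazaei}). The algebraic matroids are those for which we can take
$d=1$.

\begin{thm}\label{thm:delta}
Let $p$ be a prime. There exists a matroid $M$ of rank $6$ on $4p+19$ elements,
algebraic over every field of characteristic $p$, with a coindependent triangle
$T$ such that $\Delta_T(M)$ is not folded-algebraic over any field.
\end{thm}

\noindent Since $\Delta_T(M)$ is a restriction of the generalized parallel
connection of $M$ and $M(K_4)$, it follows that algebraic matroids are not closed
under generalized parallel connection, even if one of the two matroids is
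graphic.

The two exchanges are dual to each other, so for a class closed under duality,
closure under one is equivalent to closure under the other. For algebraic
matroids the second exchange needs its own example:

\begin{thm}\label{thm:wye}
Let $p$ be a prime. There exists a matroid $M$ of rank $7$ on $4p+17$ elements,
algebraic over every field of characteristic $p$, with an independent triad $Y$
such that $\nabla_Y(M)$ is not folded-algebraic over any field.
\end{thm}

\noindent Thus, for either exchange, the matroids which are algebraic in a given
characteristic are closed under that exchange if and only if the characteristic
is $0$.

Theorem~\ref{thm:delta} rests on a description of the triangles which can be
exchanged. We say that a triangle is a \emph{group triangle} in a realization
over an algebraically closed field if its elements are interalgebraic with
$\xi$, $\eta$, and $\xi\eta$, where $\xi$ and $\eta$ are independent generic
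points of a connected algebraic group over that field.

\begin{thm}\label{thm:criterion}
Let $T$ be a coindependent triangle of a matroid $M$, and suppose that each
element of $T$ lies on two distinct lines spanned by elements outside $T$. Then
$\Delta_T(M)$ has a $d$-fold realization in a given characteristic if and only
if $M$ has a $d$-fold realization in that characteristic in which $T$ is a group
triangle.
\end{thm}

It therefore suffices to find an algebraic matroid with a triangle which is not
a group triangle in any realization. We force a triangle to be of the form
$\{a,\,a+b,\,ab\}$ by forcing the affine group of the line to appear in every
realization. The main tool is Hrushovski's group configuration theorem, which was
applied to algebraic matroids by Evans and Hrushovski~\cite{EH91}. The device of
selecting the type of a group by an equation in its endomorphism ring comes from
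their paper, and was developed further by Cartwright and Varghese~\cite{CV}. The
affine group was used to recover field operations from algebraic dependence
in~\cite{EH95}. The closest work to ours is that of Boege and Yashfe~\cite{BY},
who force the affine group by rank conditions alone in their proof that
algebraicity is undecidable. We need such a statement for $d$-fold realizations,
and we prove it directly.

In Section~\ref{sec:groups}, we recall the group configuration theorem and show
how subgroups and their $p$-torsion are detected by ranks. In
Section~\ref{sec:affine}, we construct a matroid all of whose realizations come
from powers of the affine group. Section~\ref{sec:triangle} contains the proofs
of Theorems~\ref{thm:criterion} and~\ref{thm:delta}, and
Section~\ref{sec:triad} contains the proof of Theorem~\ref{thm:wye}.

\section{Groups in algebraic realizations}\label{sec:groups}

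In this section, we fix notation and prove three lemmas which turn conditions on
ranks into algebraic structure.

Passing to the algebraic closure of the ground field does not change
transcendence degrees, so we assume that $k$ is algebraically closed. We work in
a large algebraically closed extension $\Omega$ of $k$, and we identify an
$\Omega$-point of a $k$-variety with its tuple of coordinates in an affine chart.
For tuples $A$ and $B$, we write $[A]$ for the algebraic closure of $k(A)$ in
$\Omega$ and $\rk(A)$ for its transcendence degree over $k$. We say that $A$ and
$B$ are interalgebraic, written $A\sim B$, if $[A]=[B]$. Tuples are independent
if their ranks add up to the rank of their union. If $A$ and $B$ are independent,
then $[A]\cap[B]=k$. By \emph{enlarging $k$} we mean replacing $k$ by an
algebraically closed extension which is independent from all the tuples under
consideration. This changes none of their ranks.

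For an algebraically closed field $k\subseteq F\subseteq\Omega$, the locus
$\loc(x/F)$ of a point $x$ is the smallest closed subvariety which is defined
over $F$ and contains $x$. It is irreducible, and its dimension is the
transcendence degree of $F(x)$ over $F$. Hence, if $F\subseteq F'$ and the loci
over $F$ and $F'$ have the same dimension, then they are equal. Every closed
subvariety has a smallest field of definition, so one which is defined over two
fields is defined over their intersection. Algebraic groups and their subgroups
are always taken to be reduced.

Part (2) of the following lemma is the lemma of Ingleton and
Main~\cite{IngletonMain} when $d=1$, and the argument is that of Dress and
Lov\'asz~\cite{DressLovasz}.

\begin{lem}\label{lem:meet}
Let $A$ and $B$ be tuples with $\rk(A)=\rk(B)=2d$ and $\rk(A,B)=3d$.
\begin{enumerate}
\item Any two tuples of rank $d$ in $[A]\cap[B]$ are interalgebraic.
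\item If $\rk(C)=2d$, $\rk(A,C)=\rk(B,C)=3d$, and $\rk(A,B,C)=4d$, then
$[A]\cap[B]$ has rank $d$ and is contained in $[C]$.
\end{enumerate}
\end{lem}

\begin{proof}
By submodularity, $D=[A]\cap[B]$ has rank at most $d$, which proves (1). In
(2), the loci of $C$ over $[A]$, $[B]$, and $[A,B]$ all have dimension $d$. They
are therefore equal, and so they are defined over $D$. This gives
\[
2d=\rk(C)\leq\rk(C,D)\leq d+\rk(D)\leq 2d,
\]
and equality holds throughout.
\end{proof}

We label the elements of $M(K_4)$ by $1,2,3,12,13,23$, so that its triangles are
$\{12,13,23\}$ and the three sets $\{i,j,ij\}$. We use Hrushovski's group
configuration theorem in the following form. See \cite[Thm.~6.1]{Bays} for a
proof of the general theorem, and \cite[Sec.~2.2]{BY} for the deduction of this
version.

\begin{thm}[Hrushovski]\label{thm:config}
Let $X_1,X_2,X_3,X_{12},X_{13},X_{23}$ be an $n$-fold realization of $M(K_4)$.
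After enlarging $k$, there exist a connected algebraic group $G$ of dimension $n$
over $k$ and independent generic points $g_1,g_2,g_3$ of $G$ such that
$X_i\sim g_i$ and $X_{ij}\sim g_ig_j^{-1}$.
\end{thm}

The next lemma recognizes subgroups. It is a form of the usual stabilizer
argument; compare \cite{EH91,Ziegler,BY}.

\begin{lem}\label{lem:coset}
Let $g$ and $h$ be independent generic points of a connected algebraic group $G$
of dimension $2d$ over $k$, and let $f=hg^{-1}$. Let $s$ and $t$ be tuples of
rank $d$ such that $s\subset[g]$ and $t\subset[h]\cap[s,f]$.
\begin{enumerate}
\item There is a closed connected subgroup $H$ of dimension $d$, defined over
$k$, such that $\loc(g/[s])=gH$ and $\loc(h/[t])=hH$. Viewing these cosets as
points of $G/H$, we have $s\sim gH$ and $t\sim hH$.
\item If there is also a tuple $r$ of rank $d$ in $[f]\cap[s,t]$, then $H$ is
normal and $r\sim fH$.
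\end{enumerate}
\end{lem}

\begin{proof}
Let $C=\loc(g/[s])$ and $D=\loc(h/[t])$, both of which have dimension $d$. The
point $f$ is independent from $g$, and also from $h$. Thus the fields
$[t,f]\subseteq[s,f]$ both have rank $3d$, so they are equal, and $C$ and $D$ are
the loci of $g$ and $h$ over this common field. Since $h=fg$, we get $D=fC$.

The set $X=\{\gamma\in G\mid\gamma C=D\}$ is closed, is defined over $[s,t]$,
and contains $f$. Since $\rk(s,t)=2d$ and $\rk(s,t,f)=3d$, the locus of $f$ over
$[s,t]$ has dimension $d$, and so $\dim X\geq d$. Now $X$ is a coset of the
stabilizer $S=\{\gamma\mid\gamma C=C\}$, and $Sg\subseteq C$. As $C$ is
irreducible of dimension $d$, it follows that $C=Sg$. Put $H=g^{-1}Sg$, so that
$C=gH$ and $D=hH$. Then $H=C^{-1}C=D^{-1}D$ is defined over $[s]\cap[t]=k$. The
point $gH$ of $G/H$ is generic and is defined over $[s]$, so $s\sim gH$.
Similarly $t\sim hH$. This proves (1).

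For (2), note that $X=fS$ is irreducible of dimension $d$, so it equals
$\loc(f/[s,t])$. The locus of $f$ over $[r]$ also has dimension $d$, so it equals
$X$ as well. Hence $S=X^{-1}X=gHg^{-1}$ is defined over both $[r]$ and $[g]$.
Since $[r]\subseteq[f]$, it is defined over $k$. The closed set
$\{\gamma\mid\gamma H\gamma^{-1}=S\}$ is then defined over $k$ and contains the
generic point $g$, so it is all of $G$. Thus $H$ is normal and $X=fH$, which
gives $r\sim fH$ as before.
\end{proof}

For two closed subgroups $H$ and $H'$ defined over $k$, the pair $(gH,gH')$ is a
function of $g(H\cap H')$. So, in the setting of Lemma~\ref{lem:coset},
\begin{equation}\label{eq:finite}
\rk(gH,gH')=2d\quad\Longrightarrow\quad H\cap H'\text{ is finite.}
\end{equation}

Our last lemma in this section detects multiplication by $p$. It uses von
Staudt's construction of repeated addition, as in~\cite{EH91}.

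\begin{lem}\label{lem:chain}
Let $x,y,z$ be independent generic points of a connected algebraic group $\Gamma$
of dimension $d$ over $k$. Let $B_0=y$, and let $w$, $A_1,\ldots,A_p$, and
$B_1,\ldots,B_{p-1}$ be tuples of rank $d$ such that
\begin{align*}
w&\subset[xy^{-1},z]\cap[x,yz^{-1}],\\
A_j&\subset[B_{j-1},w]\cap[x,z] &&\text{for }1\leq j\leq p,\\
B_j&\subset[A_j,xy^{-1}]\cap[y,z] &&\text{for }1\leq j\leq p-1.
\end{align*}
Then $\Gamma$ is commutative and $\rk(x,A_p)=d+\dim p\Gamma$.
\end{lem}

\begin{proof}
Let $W\subset\Gamma^3$ be the locus of $(x,y,z)$ over $[w]$, which has dimension
$2d$. It contains the locus over $[xy^{-1},z]$, which is
$\{(x\gamma,y\gamma,z)\mid\gamma\in\Gamma\}$. Thus, for $\gamma\in\Gamma(k)$,
right multiplication by $(\gamma,\gamma,1)$ sends a generic point of $W$ into
$W$, and so it preserves $W$. In the same way, $W$ is preserved by
$(1,\delta,\delta)$ for $\delta\in\Gamma(k)$. Taking commutators, it is preserved
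by $(1,\kappa,1)$ for each $k$-point $\kappa$ of the derived group $\Gamma'$.
Therefore $W$ contains all the points
$(x\gamma,\,y\kappa\gamma\delta,\,z\delta)$, and $\dim W\geq2d+\dim\Gamma'$.
Since $\Gamma'$ is connected, it is trivial.

We now write $\Gamma$ additively. The point $x-y+z$ lies in both $[x-y,z]$ and
$[x,y-z]$, so $w\sim x-y+z$ by Lemma~\ref{lem:meet}(1). Suppose that
$B_{j-1}\sim y+(j-1)z$, which holds for $j=1$. Then $[B_{j-1},w]$ and $[x,z]$
have rank $2d$, together have rank $3d$, and both contain $x+jz$. Hence
$A_j\sim x+jz$. If $j<p$, the same argument for $[A_j,x-y]$ and $[y,z]$ gives
$B_j\sim y+jz$. By induction $A_p\sim x+pz$, and so
$\rk(x,A_p)=\rk(x,pz)=d+\dim p\Gamma$.
\end{proof}

\section{Forcing the affine group}\label{sec:affine}

In this section, we construct a matroid $M_p$ and describe its realizations.
Both of our examples will be extensions of $M_p$.

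We regard $\Omega^d$ as a ring with coordinatewise operations. Let $\Aff^d$ be
the group of maps $v\mapsto av+b$ on this ring with $a$ invertible, and call $a$
the slope of such a map. We write $U$ for the normal subgroup of translations,
and $S_c$ for the stabilizer of a point $c\in k^d$. For $g$ in $\Aff^d$, the
coset $gU$ is interalgebraic with the slope of $g$, and the coset $gS_c$ is
interalgebraic with $g(c)$.

We use the following facts about a connected solvable affine
group~\cite[Secs.~9--10]{Borel}. It is the semidirect product of its unipotent
radical $N$ and any maximal torus. Its maximal tori are conjugate under $N$. The
centralizer in $N$ of a torus has as its Lie algebra the subspace of $\Lie N$
fixed by that torus.

\begin{lem}\label{lem:complement}
Let $H$ be a closed connected subgroup of $\Aff^d$ of dimension $d$, defined over
$k$, such that $H\cap U$ is finite. Then $H=S_c$ for some $c\in k^d$. In
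particular, $H$ is not normal.
\end{lem}

\begin{proof}
The group $H$ is solvable and has trivial unipotent radical, so it is a torus. It
has the same dimension as the maximal torus $S_0$, so it is conjugate to $S_0$ by
a translation. Conjugating $S_c$ by a non-zero translation gives the stabilizer
of a different point, which is a different subgroup.
\end{proof}

\begin{lem}\label{lem:structure}
Let $p$ be a prime and $G$ a connected algebraic group of dimension $2d$ over
$k$. Let $N$, $H_0$, and $H_1$ be closed connected subgroups of dimension $d$,
any two of which have finite intersection. Suppose that $N$ is normal, that $N$
and $G/N$ are commutative, and that multiplication by $p$ is zero on $N$ and
surjective on $G/N$. Then $k$ has characteristic $p$, and there is an isogeny
$G\to\Aff^d$ which maps $N$, $H_0$, and $H_1$ onto $U$, $S_0$, and $S_1$,
respectively.
\end{lem}

\begin{proof}
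The differential of multiplication by $p$ on $N$ is the scalar $p$, so $k$ has
characteristic $p$. No non-trivial abelian variety or torus is killed by $p$, so
$N$ is affine and unipotent by Chevalley's structure theorem.

Each map $H_i\to G/N$ is surjective with finite kernel. Hence $G=NH_i$. The
derived group of $H_i$ is connected and finite, so $H_i$ is commutative. Since
$G/N$ has only finitely many $p$-torsion points, the same is true of $H_i$. It
follows that the $p$th power map is surjective on every closed connected subgroup
of $H_i$.

We claim that the centralizer of $N$ in $H_0$ is finite. Its identity component
$Z$ is central in $G=NH_0$. Given $z\in Z$, write $z=nh$ with $n\in N$ and
$h\in H_1$. Then $n=zh^{-1}$ commutes with $h$, so $z^p=h^p\in H_1$. Since every
element of $Z$ is a $p$th power in $Z$, we get $Z\subseteq H_0\cap H_1$. Thus $Z$
is trivial, as claimed.

If $nh$ is central in $G$, with $n\in N$ and $h\in H_0$, then $h$ centralizes
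$N$. By the claim, the center of $G$ lies in finitely many cosets of $N$, and so
it is affine. The quotient of a connected algebraic group by its center is
affine~\cite{Rosenlicht}, so $G$ is affine. Now each $H_i$ is a connected
commutative affine group with finitely many $p$-torsion points, so it is a torus.
Therefore $G$ is solvable with unipotent radical $N$, and $H_0$ and $H_1$ are
maximal tori.

Let $\chi_1,\ldots,\chi_d$ be the weights of $H_0$ on $\Lie N$. They are
linearly independent, since otherwise a non-trivial subtorus of $H_0$ would
centralize $N$. Let $N_i$ be the connected centralizer in $N$ of the identity
component of $\ker\chi_i$. Its Lie algebra is the weight space of $\chi_i$, so
$N_i$ is a copy of the additive group on which $H_0$ acts through $\chi_i$. The
homomorphism $N_1\times\cdots\times N_d\to N$ is an isomorphism on Lie algebras.
Its kernel is finite and stable under the connected group $H_0$, so it is fixed
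by $H_0$ and hence trivial. Thus we can identify $N$ with the additive group
$k^d$, on which $H_0$ acts through $\chi=(\chi_1,\ldots,\chi_d)$. Sending $nh$,
with $n\in N$ and $h\in H_0$, to the map $v\mapsto\chi(h)v+n$ defines an isogeny
$G\to\Aff^d$. It maps $N$ onto $U$ and $H_0$ onto $S_0$.

Finally, $H_1=cH_0c^{-1}$ for some $c\in N(k)=k^d$, so $H_1$ maps onto $S_c$. If
a coordinate $c_i$ were zero, then the infinite group
$\bigcap_{j\neq i}\ker\chi_j$ would commute with $c$ and would lie in
$H_0\cap H_1$. Hence all $c_i$ are non-zero, and we can rescale the coordinates
on the groups $N_i$ to make $c=1$.
\end{proof}

We now define a matroid whose ranks express the hypotheses of
Lemma~\ref{lem:structure}.

\begin{defn}\label{def:Mp}
Let $a_1,a_2,a_3,b_1,b_2,b_3$ be indeterminates over $\FF_p$, and set
\[
c_i=a_i+b_i,\qquad u_i=b_i/a_i,\qquad r_{ij}=a_i/a_j,\qquad
e_{ij}=a_i(u_i-u_j).
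\]
The matroid $M_p$ is the algebraic matroid of the following $4p+14$ rational
functions:
\begin{enumerate}
\item $a_i$ and $b_i$ for $1\leq i\leq3$, and $r_{ij}$ and $e_{ij}$ for
$1\leq i<j\leq3$;
\item $c_1$ and $c_2$;
\item $a_1a_3/a_2$, the elements $a_1a_3^{\,j}$ for $1\leq j\leq p$, and the
elements $a_2a_3^{\,j}$ for $1\leq j<p$;
\item $u_1-u_2+u_3$, the elements $u_1+ju_3$ for $1\leq j\leq p$, and the
elements $u_2+ju_3$ for $1\leq j<p$.
\end{enumerate}
\end{defn}

The matroid $M_p$ has rank $6$, and the same functions realize it over every
field of characteristic $p$. If $\ell_i$ denotes the affine map
$v\mapsto a_iv+b_i$, then $\ell_i\ell_j^{-1}$ is the map
$v\mapsto r_{ij}v+e_{ij}$. Thus the six pairs $(a_i,b_i)$ and $(r_{ij},e_{ij})$
form a $2$-fold realization of $M(K_4)$, and
\begin{equation}\label{eq:relations}
a_i=r_{ij}a_j,\qquad b_1=r_{12}b_2+e_{12},\qquad c_1=r_{12}c_2+e_{12}.
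\end{equation}

\begin{prop}\label{prop:rigid}
Let $\phi$ be a $d$-fold realization of $M_p$ over $k$. Then $k$ has
characteristic $p$. After enlarging $k$, there are independent generic points
$g_i\colon v\mapsto\alpha_iv+\beta_i$ of $\Aff^d$, for $1\leq i\leq3$, such that
\begin{align*}
\phi(a_i,b_i)&\sim g_i, & \phi(a_i)&\sim\alpha_i, & \phi(b_2)&\sim\beta_2,\\
\phi(r_{ij},e_{ij})&\sim g_ig_j^{-1}, & \phi(r_{12})&\sim\alpha_1/\alpha_2, &
\phi(c_2)&\sim\alpha_2+\beta_2.
\end{align*}
\end{prop}

\begin{proof}
The tuples $\phi(a_i,b_i)$ and $\phi(r_{ij},e_{ij})$ form a $2d$-fold
realization of $M(K_4)$. By Theorem~\ref{thm:config}, we may assume that
$\phi(a_i,b_i)\sim g_i$ and $\phi(r_{ij},e_{ij})\sim g_ig_j^{-1}$, for
independent generic points $g_i$ of a connected group $G$ of dimension $2d$.

We first find three subgroups of $G$. For $(i,j)=(1,2)$ and $(i,j)=(2,3)$, the
first relation in \eqref{eq:relations} allows us to apply Lemma~\ref{lem:coset}
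with
\[
g=g_j,\qquad h=g_i,\qquad s=\phi(a_j),\qquad t=\phi(a_i),\qquad r=\phi(r_{ij}).
\]
Each application gives a normal subgroup. The two subgroups are equal, because
both are determined by $\loc(g_2/[\phi(a_2)])$. Calling this subgroup $N$, we
have
\[
\phi(a_i)\sim g_iN,\qquad\phi(r_{12})\sim g_1g_2^{-1}N,\qquad
\phi(r_{23})\sim g_2g_3^{-1}N.
\]
By the other two relations in \eqref{eq:relations}, Lemma~\ref{lem:coset}(1)
also applies with $g=g_2$ and $h=g_1$ to the pairs
$(s,t)=(\phi(b_2),\phi(b_1))$ and $(s,t)=(\phi(c_2),\phi(c_1))$. This gives
closed connected subgroups $H_0$ and $H_1$ of dimension $d$ with
$\phi(b_2)\sim g_2H_0$ and $\phi(c_2)\sim g_2H_1$. The elements $a_2$, $b_2$,
and $c_2$ are pairwise independent in $M_p$, so by \eqref{eq:finite}, any two of
$N$, $H_0$, and $H_1$ have finite intersection.

Next, we apply Lemma~\ref{lem:chain} to $\Gamma=G/N$ and
$(x,y,z)=(g_1N,g_2N,g_3N)$, with
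\[
w=\phi(a_1a_3/a_2),\qquad A_j=\phi(a_1a_3^{\,j}),\qquad
B_j=\phi(a_2a_3^{\,j}).
\]
The required containments follow from the dependencies in $M_p$ given by
\[
a_1a_3/a_2=r_{12}a_3=a_1/r_{23},\qquad
a_1a_3^{\,j}=(a_2a_3^{\,j-1})(a_1a_3/a_2),\qquad
a_2a_3^{\,j}=a_1a_3^{\,j}/r_{12}.
\]
Since $a_1$ and $a_1a_3^{\,p}$ are independent, $G/N$ is commutative and
multiplication by $p$ is surjective on it.

To study $N$, we work over $k'=[\phi(a_1,a_2,a_3)]$. The coset $g_iN$ is defined
over $k'$, so we can write $g_i=\gamma_in_i$ with $\gamma_i\in G(k')$ and
$n_i\in N$. The triple $(n_1,n_2,n_3)$ has rank $6d-3d=3d$ over $k'$, so it
consists of independent generic points of $N$ over $k'$. The tuples
$\phi(r_{ij})$ lie in $k'$, and
$g_ig_j^{-1}=\gamma_in_in_j^{-1}\gamma_j^{-1}$. Hence, over $k'$, we have
$\phi(b_i)\sim n_i$ and $\phi(e_{ij})\sim n_in_j^{-1}$. Now $\phi$ is a $d$-fold
realization over $k'$ of the contraction $M_p/\{a_1,a_2,a_3\}$. This contraction
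records algebraic dependence over $\FF_p(a_1,a_2,a_3)$, and over that field $b_i$
and $e_{ij}$ are scalar multiples of $u_i$ and $u_i-u_j$. Therefore the
hypotheses of Lemma~\ref{lem:chain} hold over $k'$ for $\Gamma=N$ and
$(x,y,z)=(n_1,n_2,n_3)$, with
\[
w=\phi(u_1-u_2+u_3),\qquad A_j=\phi(u_1+ju_3),\qquad B_j=\phi(u_2+ju_3).
\]
This time $u_1+pu_3=u_1$ is parallel to $b_1$ in the contraction. So $N$ is
commutative and multiplication by $p$ is zero on it.

By Lemma~\ref{lem:structure}, $k$ has characteristic $p$ and there is an isogeny
$G\to\Aff^d$ taking $N$, $H_0$, and $H_1$ to $U$, $S_0$, and $S_1$. Points and
cosets are interalgebraic with their images, so we may replace each $g_i$ by its
image. Then $\phi(a_i)$ and $\phi(r_{12})$ are interalgebraic with the slopes of
$g_i$ and $g_1g_2^{-1}$, while $\phi(b_2)\sim g_2(0)$ and
$\phi(c_2)\sim g_2(1)$.
\end{proof}

\section{Exchanging a triangle}\label{sec:triangle}

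In this section, we prove Theorems~\ref{thm:criterion} and~\ref{thm:delta}. We
begin with the rank function of a $\Delta$--$Y$
exchange~\cite[Secs.~11.4--11.5]{Oxley}.

Let $T=\{t_{12},t_{13},t_{23}\}$ be a coindependent triangle of a matroid $M$ on
the set $E$. Let $Y=\{y_1,y_2,y_3\}$ be disjoint from $E$, and put the matroid
$M(K_4)$ on $T\cup Y$ according to the subscripts. For $V\subseteq Y$, let $T_V$
be the set of those $t_{ij}$ for which both $y_i$ and $y_j$ are in $V$. The
generalized parallel connection $P$ of $M$ and $M(K_4)$ is the matroid on
$E\cup Y$ which restricts to $M$ on $E$ and satisfies
\begin{equation}\label{eq:rank}
r_P(F\cup V)=r_M(F\cup T_V)+1\qquad
\text{for }F\subseteq E\text{ and }\emptyset\neq V\subseteq Y.
\end{equation}
Its restriction to $T\cup Y$ is $M(K_4)$, and $\Delta_T(M)=P\setminus T$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:criterion}}]
First, let $\phi$ be a $d$-fold realization of $M$ in which $T$ is a group
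triangle. We can label $T$ so that $\phi(t_{12})\sim\xi$,
$\phi(t_{23})\sim\eta$, and $\phi(t_{13})\sim\xi\eta$. Choose a generic point
$\zeta$ of the group which is independent from $\phi(E)$, and set
\[
\phi(y_1)=\zeta,\qquad\phi(y_2)=\zeta\xi,\qquad\phi(y_3)=\zeta\xi\eta.
\]
For $F\subseteq E$ and $y\in V\subseteq Y$, we then have
\begin{equation}\label{eq:span}
[\phi(F\cup V)]=[\phi(F\cup T_V),\phi(y)].
\end{equation}
Since $\phi(y)$ has rank $d$ and is independent from $\phi(E)$, it follows from
\eqref{eq:rank} that $\phi$ is a $d$-fold realization of $P$. It restricts to one
of $\Delta_T(M)$.

Conversely, let $\phi$ be a $d$-fold realization of $\Delta_T(M)$. We extend it
to $T$. Given $t_{ij}$, choose pairs $L$ and $L'$ in $E\setminus T$ which span
distinct lines of $M$ through $t_{ij}$. By \eqref{eq:rank}, the three pairs $L$,
$L'$, and $\{y_i,y_j\}$ have rank $2$ in $\Delta_T(M)$, the union of any two has
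rank $3$, and the union of all three has rank $4$. By Lemma~\ref{lem:meet}(2), we
can choose a tuple $\phi(t_{ij})$ of rank $d$ in
$[\phi(L)]\cap[\phi(y_i,y_j)]$.

Each $\phi(y_i)$ is independent from $[\phi(E\setminus T)]$, and this field
contains $\phi(T)$. Comparing ranks, we get
\[
[\phi(t_{ij},y_i)]=[\phi(y_i,y_j)]=[\phi(t_{ij},y_j)].
\]
Thus \eqref{eq:span} holds again, and it remains true for $V=Y$ if $T_V=T$ is
replaced by any two of its elements. For $F\subseteq E\setminus T$, the left side
of \eqref{eq:span} has rank $d(r_M(F\cup T_V)+1)$. Subtracting the contribution
of $\phi(y)$ shows that $\phi(F\cup S)$ has rank $d\cdot r_M(F\cup S)$ for every
$S\subseteq T$. So $\phi$ is a $d$-fold realization of $M$, and by
\eqref{eq:rank} and \eqref{eq:span}, also of $P$.

Finally, we apply Theorem~\ref{thm:config} to the restriction of $\phi$ to
$T\cup Y$. After enlarging $k$, the triangle $T$ is a group triangle, with
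$\xi=g_1g_2^{-1}$ and $\eta=g_2g_3^{-1}$.
\end{proof}

The order of the three elements of a group triangle is immaterial, since we can
replace points of the group by their inverses. The following lemma gives the
triangle which we will use. Its proof shows that the Reidemeister condition of
web geometry fails.

\begin{lem}\label{lem:nongroup}
Let $x$ and $y$ be independent generic points of $\Omega^d$. There are no points
$\xi$ and $\eta$ of an algebraic group over $k$ such that $x\sim\xi$,
$y\sim\eta$, and $x(y-x)\sim\xi\eta$.
\end{lem}

\begin{proof}
Suppose that there are. Choose generic points $(x_1,\xi_1)$ and $(x_2,\xi_2)$ of
$\loc((x,\xi)/k)$ and generic points $(y_1,\eta_1)$ and $(y_2,\eta_2)$ of
$\loc((y,\eta)/k)$, all four independent. The product of these two loci is
irreducible. Both $(x,\xi,y,\eta)$ and $(x_i,\xi_i,y_j,\eta_j)$ are generic
points of it, so they satisfy the same algebraic relations over $k$. Hence
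\[
z_{ij}:=x_i(y_j-x_i)\sim\xi_i\eta_j\qquad\text{for }i,j\in\{1,2\}.
\]
Since $\xi_2\eta_2=(\xi_2\eta_1)(\xi_1\eta_1)^{-1}(\xi_1\eta_2)$, the field
$Z=[z_{11},z_{12},z_{21},z_{22}]$ has rank at most $3d$.

On the other hand, let $\delta=y_1-y_2$ and $w_i=z_{i1}-z_{i2}=x_i\delta$. Then
\[
\frac{z_{11}}{w_1}-\frac{z_{21}}{w_2}=\frac{x_2-x_1}{\delta}
=\frac{w_2-w_1}{\delta^2},
\]
and every coordinate of this expression is non-zero. So $\delta$ has coordinates
in $Z$. The same then holds for $x_i=w_i/\delta$ and $y_j=x_1+z_{1j}/x_1$. Thus
$Z$ has rank $4d$, which is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:delta}}]
Let $M$ be the algebraic matroid of the functions in Definition~\ref{def:Mp}
together with the five functions
\[
u_2,\qquad a_1u_2,\qquad a_1b_2,\qquad a_2b_2,\qquad r_{12}c_2.
\]
It has rank $6$ and $4p+19$ elements, and it is algebraic over every field of
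characteristic $p$. The set $T=\{a_2,\,c_2,\,a_2b_2\}$ is a triangle. It lies on
the line spanned by $b_2$ and $u_2$, so it is coindependent. Its three elements
also lie on the lines spanned by
\[
\{r_{12},a_1\},\qquad\{r_{12},r_{12}c_2\},\qquad\{r_{12},a_1b_2\},
\]
respectively. These lines are different from the first one, which does not
contain $r_{12}$. Thus Theorem~\ref{thm:criterion} applies.

Suppose that $\Delta_T(M)$ has a $d$-fold realization. Then $M$ has a $d$-fold
realization $\phi$ in which $T$ is a group triangle, and this remains true when
we enlarge $k$. Let $g_i$, $\alpha_i$, and $\beta_i$ be as in
Proposition~\ref{prop:rigid}.

We first determine $\phi(u_2)$. Since $u_2=b_2/a_2$ and $e_{12}=b_1-a_1u_2$, we
can apply Lemma~\ref{lem:coset}(1) with
\[
g=g_2^{-1},\qquad h=g_1g_2^{-1},\qquad f=g_1,\qquad s=\phi(u_2),\qquad
t=\phi(e_{12}).
\]
It gives $\phi(u_2)\sim g_2^{-1}H$ for a closed connected subgroup $H$ of
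dimension $d$. We also have $\phi(a_2)\sim g_2^{-1}U$, and $a_2$ and $u_2$ are
independent in $M$. By \eqref{eq:finite} and Lemma~\ref{lem:complement}, $H=S_c$
for some $c\in k^d$. Hence $\phi(u_2)\sim g_2^{-1}(c)=(c-\beta_2)/\alpha_2$. If
we set $\beta=\beta_2-c$, then $\alpha_1$, $\alpha_2$, and $\beta$ are
independent generic points of $\Omega^d$, and
\[
\phi(b_2)\sim\beta,\qquad\phi(c_2)\sim\alpha_2+\beta,\qquad
\phi(u_2)\sim\beta/\alpha_2.
\]

We now apply Lemma~\ref{lem:meet}(1) three times in succession:
\begin{align*}
\phi(a_1u_2)&\subset[\phi(a_1,u_2)]\cap[\phi(r_{12},b_2)],
&&\text{so }\phi(a_1u_2)\sim\alpha_1\beta/\alpha_2;\\
\phi(a_1b_2)&\subset[\phi(a_1,b_2)]\cap[\phi(a_1u_2,a_2)],
&&\text{so }\phi(a_1b_2)\sim\alpha_1\beta;\\
\phi(a_2b_2)&\subset[\phi(a_2,b_2)]\cap[\phi(a_1b_2,r_{12})],
&&\text{so }\phi(a_2b_2)\sim\alpha_2\beta.
\end{align*}
In each row, the two fields have rank $2d$, they generate
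$[\alpha_1,\alpha_2,\beta]$ up to algebraic closure, and they both contain the
monomial on the right.

With $x=\alpha_2$ and $y=\alpha_2+\beta$, the elements of $T$ are therefore
interalgebraic with $x$, $y$, and $x(y-x)$. By Lemma~\ref{lem:nongroup}, $T$ is
not a group triangle. This contradiction completes the proof.
\end{proof}

\section{Exchanging a triad}\label{sec:triad}

In this section, we prove Theorem~\ref{thm:wye}. If $Y$ is an independent triad
of a matroid $M$, then $M'=\nabla_Y(M)$ has a coindependent triangle $T$ in place
of $Y$, and $\Delta_T(M')=M$~\cite{OSV}. Ranks in $M'$ can therefore be read off
from \eqref{eq:rank}. In our example, the new triangle would give a normal
subgroup of $\Aff^d$ which does not exist.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:wye}}]
Let $v$ be a further indeterminate, and let $M$ be the algebraic matroid of the
functions in Definition~\ref{def:Mp} together with
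\[
y_i=a_iv+b_i\qquad\text{for }1\leq i\leq3.
\]
It has rank $7$ and $4p+17$ elements, and it is algebraic over every field of
characteristic $p$. The set $Y=\{y_1,y_2,y_3\}$ is independent and its complement
is a hyperplane, so $Y$ is an independent triad.

The matroid $M'=\nabla_Y(M)$ is an extension of $M_p$ by a triangle
$\{t_{12},t_{13},t_{23}\}$. By \eqref{eq:rank}, for every set $F$ of elements of
$M_p$,
\[
r_{M'}(F\cup\{t_{ij}\})=r_M(F\cup\{y_i,y_j\})-1.
\]
Since $y_i=r_{ij}y_j+e_{ij}$, the element $t_{ij}$ lies on the line spanned by
$r_{ij}$ and $e_{ij}$. Since $r_{12}$, $y_1$, and $y_2$ are algebraically
independent, $t_{12}$ and $r_{12}$ are independent in $M'$.

Suppose that $\phi$ is a $d$-fold realization of $M'$. Let $g_1,g_2,g_3$ be as in
Proposition~\ref{prop:rigid}, and set
\[
g=g_2g_1^{-1},\qquad h=g_3g_1^{-1},\qquad f=hg^{-1}=g_3g_2^{-1}.
\]
Then $g$ and $h$ are independent generic points of $\Aff^d$. The tuples
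$s=\phi(t_{12})$, $t=\phi(t_{13})$, and $r=\phi(t_{23})$ lie in $[g]$, $[h]$,
and $[f]$, respectively, and each of them is algebraic over the other two. By
Lemma~\ref{lem:coset}, $\phi(t_{12})\sim gH$ for a closed connected normal
subgroup $H$ of dimension $d$. We also have $\phi(r_{12})\sim gU$, so $H\cap U$
is finite by \eqref{eq:finite}. This contradicts Lemma~\ref{lem:complement}.
\end{proof}

\end{document}
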